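\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bX}{\overline{X}}
\newcommand{\pl}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title[Logarithmic terms of Bergman and Calder\'on projectors]{The logarithmic terms of the Bergman and Calder\'on projectors for Dirac operators}
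\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an operator of Dirac type on a compact manifold with boundary, the kernel of the Bergman projector contains at most the first power of a logarithm, as expected by Guillarmou, Moroianu and Park. We show that this bound is optimal in every dimension, and we study when the logarithm is absent. On an Einstein spin manifold of even dimension at least $4$, its absence from either the Bergman or the Calder\'on projector forces the boundary to be totally umbilic. The proof is by reduction of the full symbol modulo a large prime. In dimension $3$ and in even dimensions at least $4$, a smooth bounded Euclidean domain with connected boundary has a log-free Bergman kernel, or a log-free classical Poisson kernel, if and only if it is a ball.
\end{abstract}
\maketitle

\section{Introduction}

Let $(\bX,g)$ be a compact connected Riemannian manifold of dimension $n+1\geq2$ with non-empty boundary $M$. The orthogonal projector onto harmonic spinors on $\bX$ has a kernel which is singular only on the diagonal $\Delta_\pl$ of $M\times M$. This paper is about the logarithmic part of that singularity and the geometry which it detects. On the flat disc there is no logarithm. We begin with the simplest case where there is one.

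\subsection*{Example: the hemisphere}
After stereographic projection, harmonic half-spinors on the unit hemisphere are holomorphic functions on the disc, with the $L^2$ norm of weight $2/(1+|z|^2)$. We have
\[
\|z^k\|^2=2\pi\int_0^\infty \frac{e^{-(2k+1)\tau}}{\cosh\tau}\,d\tau,\qquad
\frac{2\pi}{\|z^k\|^{2}}=2k+1+\frac1{2k+1}+O(k^{-3}).
\]
Up to a continuous function, the Bergman kernel is therefore
\[
\frac{1+z\bar w}{2\pi(1-z\bar w)^2}-\frac1{4\pi}\log(1-z\bar w).
\]
Here the logarithm comes from the Gauss curvature. In higher dimensions we shall see that the second fundamental form of the boundary is enough to produce one.

\subsection*{Operators of Dirac type}
Let $D$ be a first order differential operator between Hermitian bundles of the same rank over $\bX$, such that $D^*D$ has principal symbol $|\zeta|_g^2\,\Id$. Write $\cH$ for its null space in sections smooth on $\bX$, and $\cH_\pl$ for the space of their boundary values. The \emph{Bergman projector} $P$ and the \emph{Calder\'on projector} $\cC$ are the orthogonal projectors onto the $L^2$ closures of $\cH$ and $\cH_\pl$. The \emph{Poisson operator} $K$ sends $\psi$ to the element of $\cH$ with boundary value $\cC\psi$.

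Let $\bX\times_0\bX$ be the blow-up of $\bX\times\bX$ along $\Delta_\pl$, as in \cite{MM}, and let $\rho$ be a defining function of its front face. We use the same notation when one or both factors are replaced by $M$. For the spin Dirac operator, Guillarmou, Moroianu and Park \cite[Theorem 1]{GMP} obtain an expansion of the kernel of $P$ in terms $\rho^j(\log\rho)^l$ with $l\leq3$, and they expect that $l\leq1$. The optimal statement is the following.

\begin{theorem}\label{th1}
For every operator of Dirac type, the kernel of $P$ has the form
\[
\rho^{-n-1}F_P+L_P\log\rho,
\]
where $F_P$ is smooth on $\bX\times_0\bX$ and $L_P$ is smooth on $\bX\times\bX$. The kernels of $\cC$, $K$, $K^*$ and $KK^*$ have the same form on their respective spaces, with $\rho^{-n}$ in place of $\rho^{-n-1}$. For each $n\geq1$ there is a spin manifold whose Dirac operator has $L_P|_{\Delta_\pl}\neq0$.
\end{theorem}

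The form of these kernels is not the main novelty. Engli\v s \cite{En} described the kernels of the potential, trace and singular Green operators of Boutet de Monvel's calculus \cite{BdM}, and obtained this form for the Poisson and harmonic Bergman kernels of Euclidean domains. Once our operators are placed in that calculus, the upper bound follows in the same way. See also Usula \cite{Us} for a related symbolic calculus for $0$-elliptic operators.

\subsection*{Vanishing of the logarithmic term}
We say that one of these operators $T$ is \emph{log-free over} an open set $U\subset M$ if $L_T$ vanishes to infinite order at $(y,y)$ for every $y\in U$. Equivalently, no logarithm occurs at the front face above $U$.

For the holomorphic Bergman kernel, deciding when Fefferman's logarithmic term \cite{Fe} vanishes is the problem of Ramadanov; see \cite{EZ,EXX}. For the classical Poisson kernel, Engli\v s \cite{En} observed that the logarithm is absent for balls and planar domains, and gave examples where it is present. We know of no earlier converse. Our main result is the following.

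\begin{theorem}\label{th2}
Let $D$ be the spin Dirac operator of a metric which is Einstein near $M$, and let $n\geq3$. Suppose that one of $P,\cC,K,K^*,KK^*$ is log-free over an open set $U\subset M$.
\begin{enumerate}
\item If $\dim\bX$ is even, then $U$ is totally umbilic.
\item If $\dim\bX$ is odd, then each non-umbilic point of $U$ has exactly two distinct principal curvatures, both of odd multiplicity.
\end{enumerate}
The same holds for any operator of Dirac type satisfying condition {\rm(F)} of Section \ref{sec3}.
\end{theorem}

The boundary is only assumed to be smooth. A direct computation in dimension $3$ then completes the following analogue of Ramadanov's conjecture.

\begin{theorem}\label{th3}
Let $\bX$ be a smooth bounded domain in $\rr^{n+1}$, where $n+1=3$ or $n+1\geq4$ is even, and let $U\subset M$ be open. The following are equivalent:
\begin{enumerate}
\item the Bergman projector of the Dirac operator is log-free over $U$;
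\item the Poisson kernel of the scalar Laplacian is log-free over $U$;
\item each component of $U$ lies in a round sphere or in a hyperplane.
\end{enumerate}
In particular, if $M$ is connected, these kernels are log-free exactly when $\bX$ is a ball. For domains in $\rr^3$ one has
\begin{equation}\label{willmore}
L_P(y,y)=-\frac1{64\pi}\big(\Delta_M H+2H(H^2-\mathsf K)\big)\Id,
\end{equation}
where $\Delta_M=\operatorname{div}\operatorname{grad}$, $\mathsf K$ is the Gauss curvature, and the mean curvature $H$ equals $1$ for the unit ball.
\end{theorem}

On a surface, $P$ is log-free over $U$ exactly when the Gauss curvature vanishes to infinite order along $U$ (Proposition \ref{surfaces}).

These results also correct two statements in \cite{GMP}, which we cite in its arXiv version. Theorem 1(1) there asserts that $K$, $K^*$ and $KK^*$ are always log-free, and Corollary 4(1) asserts the same for $\cC$. By Theorem \ref{th2}, both fail for ellipsoids with distinct axes in every dimension $\geq4$. A short independent counterexample is given in Section \ref{examples}. We use no result of \cite{GMP}, and we make no claim about their weaker assertion that the residue density of $\cC$ vanishes.

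\subsection*{Method of proof}
Being log-free means that infinitely many moments of the symbol over the unit cosphere vanish. The first of them involves the symbol of degree $-n$, which we cannot compute for general $n$. However, the part of each homogeneous term which has the highest polynomial degree on the cosphere is explicit: it is a power of the second fundamental form times a coefficient in the asymptotic series of $\mathrm{Ai}'/\mathrm{Ai}$ or of its inverse. For a large prime $p$ we find a moment, at order about $p^2$, in which this part has more factors $p$ in its denominator than all the other terms. That moment cannot vanish.

\subsection*{What remains open}
In odd dimensions $\geq5$ we have not excluded the non-umbilic points allowed by Theorem \ref{th2}(2). They occur, for example, on hypersurfaces of revolution, and they are the only obstacle to Theorem \ref{th3} in those dimensions. We also do not know whether Theorem \ref{th2} holds for all smooth metrics.

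\section{The projectors and the Dirichlet-to-Neumann operator}

\subsection{Reduction to the boundary}
Near $M$ write $g=dx^2+h_x$, where $x$ is the distance to $M$. Identify the source bundle of $D$ unitarily with the pull-back of its restriction to $M$, and identify the target bundle with the source by the unitary map $[D,x]$. Then
\[
D=\pl_x+A,\qquad D^*=-\pl_x+A',
\]
where $A,A'$ are tangential operators depending on $x$. They have the same principal symbol $a(\xi)$, and $a(\xi)^2=|\xi|^2_{h_x}$. If $\gamma$ denotes restriction to $M$, Green's formula reads
\begin{equation}\label{green}
(u,D^*v)-(Du,v)=(\gamma u,\gamma v)_M.
\end{equation}
By unique continuation \cite{BoW}, a solution of $Du=0$ or $D^*u=0$ with $\gamma u=0$ vanishes. Hence the Dirichlet problems for $D^*D$ and $DD^*$ are uniquely solvable. Let $\cE,\cE'$ be their solution operators, and let $\Lambda=-\gamma\pl_x\cE$ and $\Lambda'=-\gamma\pl_x\cE'$ be the Dirichlet-to-Neumann operators. By \cite{BdM,Gr}, $\cE$ and $\cE'$ are classical potential operators of order $0$, while $\Lambda$ and $\Lambda'$ are classical pseudodifferential operators with principal symbol $|\xi|$. Set
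\[
N=\gamma D^*\cE'=\Lambda'+A',\qquad N_\perp=-\gamma D\cE=\Lambda-A .
\]
The next statement is a boundary version of the classical relation between Bergman kernels and Green functions \cite{BS,Ma}. The link between $\cH_\pl$ and $\Lambda$ is also used by Valero \cite{Va}.

\begin{prop}\label{formulas}
The operator $N+N_\perp$ is elliptic and invertible, and
\[
\cC=N(N+N_\perp)^{-1},\qquad K=\cE\cC,\qquad NK^*K=\cC,\qquad P=KNK^*=\cE N\cE^*.
\]
\end{prop}
\begin{proof}
Let $\cH'_\pl$ be the space of boundary values of smooth solutions of $D^*v=0$. By \eqref{green} it is orthogonal to $\cH_\pl$. On smooth sections, $N$ takes values in $\cH_\pl$ and $N_\perp$ in $\cH'_\pl$. Moreover \eqref{green} gives
\[
(N\psi,\psi)=\|D^*\cE'\psi\|^2,\qquad(\psi,N_\perp\psi)=\|D\cE\psi\|^2 .
\]
Thus $N$ and $N_\perp$ are symmetric, and $\ker(N+N_\perp)\subset\cH_\pl\cap\cH'_\pl=0$. The sum has principal symbol $2|\xi|$, so it is invertible. The formulas for $\cC$ and $K$ follow, and $\cC N=N=N\cC$.

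The sections $KN\psi$ and $D^*\cE'\psi$ lie in $\cH$ and have the same boundary value, so they are equal. Taking $u=K\phi$ and $v=\cE'\psi$ in \eqref{green} gives $K^*KN=\cC$, whose adjoint is $NK^*K=\cC$. Finally $KNK^*$ is symmetric, maps smooth sections to $\cH$, and is the identity on $\cH$. Hence it equals $P$.
\end{proof}

\subsection{The logarithmic coefficient}
By Proposition \ref{formulas} and the composition rules of \cite{BdM,Gr}, $K$ is a classical potential operator, $K^*$ is a trace operator, and $KK^*=\cE\cC\cE^*$ and $P$ are singular Green operators, the last three of class zero. Their symbol-kernels have degree $0$, except for that of $P$, which has degree $1$. Lemma \ref{kernel} in Appendix \ref{appA} now gives the expansions in Theorem \ref{th1}. It also gives the following criterion, where $\langle f\rangle$ is the mean of $f$ on the unit sphere $S^{n-1}\subset\rr^n$.

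\begin{cor}\label{criterion}
A classical pseudodifferential operator on $M$ of order $0$ or $1$, with local symbol $\sum\sigma_l(y,\xi)$, is log-free over $U$ if and only if
\begin{equation}\label{moments}
\langle f\,\sigma_{-n-k}(y,\cdot)\rangle=0
\end{equation}
for all $y\in U$, all $k\geq0$, and all homogeneous polynomials $f$ of degree $k,k-2,k-4,\dots$. Moreover, $P$ is log-free over $U$ if and only if $\Lambda'$ is. Each of $K,K^*,KK^*$ is log-free over $U$ if and only if $\cC$ is.
\end{cor}
\begin{proof}
The first assertion follows from \eqref{logseries}, since $|\xi|^2=1$ on the sphere. As $\gamma\cE=\Id$, the kernel of $P$ restricts on $(M\times M)\setminus\Delta_\pl$ to that of $N$, which is that of $\Lambda'$. The kernels of $K,K^*,KK^*$ restrict to that of $\cC$. This proves the ``only if'' statements.

Each of these kernels satisfies the Dirac equation in each of its interior variables. By uniqueness of the expansion at the front face, so does the Taylor series of its logarithmic coefficient. The equation expresses normal derivatives through tangential ones, so this series vanishes if its restriction to $M\times M$ does.
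\end{proof}

We recall how the symbols are computed. Write $DD^*=-\pl_x^2+V\pl_x+q$, where $V=A'-A$ has order zero and $q=AA'+\pl_xA'$. By the factorization of Lee and Uhlmann \cite{LU}, which applies to systems with scalar principal symbol, the symbol of $\Lambda'$ is the value at $x=0$ of the unique formal solution $\la=\sum_{j\geq0}\la_{1-j}$ of
\begin{equation}\label{riccati}
\sum_\alpha\frac1{\alpha!}\,\pl_\xi^\alpha\la\;(-i\pl_y)^\alpha\la-\pl_x\la+V\la=q,\qquad\la_1=|\xi|_{h_x}.
\end{equation}
The symbol of $\Lambda$ is obtained from $D^*D$ in the same way.

\subsection{Two examples}\label{examples}
Consider $[0,1]_\tau\times\mathbb T^n$ with the metric $w^2(d\tau^2+dy^2)$, where $w=1+\tau^{n+1}/(n+1)!$. Put $\Pi=\frac12(1+a(\xi)/|\xi|)$. By conformal covariance, $K$ acts near $\tau=0$ as the Fourier multiplier $w^{-n/2}e^{-\tau|\xi|}\Pi$, modulo smoothing operators. So $K^*K$ has symbol
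\[
\Pi\int_0^\infty e^{-2\tau|\xi|}w\,d\tau=\big((2|\xi|)^{-1}+(2|\xi|)^{-n-2}\big)\Pi .
\]
Hence $\sigma_{-n}(N)=-(2|\xi|)^{-n}\Pi$. By \eqref{logseries}, $L_P(y,y)=\frac12(4\pi)^{-n}\mathrm{vol}(S^{n-1})\,\Id$ on this boundary component. This completes the proof of Theorem \ref{th1}.

Next take the Riemannian product $[0,1]\times S^1\times S^2$. Here $A=A'$ is independent of $x$, and $\cC=\frac12(1+A|A|^{-1})$ modulo smoothing operators. If $\cC$ were log-free, then $A\cC$ would be too, and the Wodzicki residue of $|A|$ would vanish. But $\mathrm{Tr}\,e^{-tA^2}$ is asymptotic to a positive multiple of
\[
t^{-1/2}\sum_{k\geq1}ke^{-tk^2}\sim t^{-1/2}\Big(\frac1{2t}-\frac1{12}-\frac t{120}+\cdots\Big).
\]
The term in $t^{1/2}$ gives a pole of $\mathrm{Tr}\,|A|^{-s}$ at $s=-1$, so that residue is not zero.

\section{Reduction of the symbol modulo a prime}\label{sec3}

\subsection{A finiteness condition}
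We shall assume the following.
\begin{enumerate}
\item[(F)] Near each point of $M$, in suitable coordinates $y$ on $M$ and a suitable frame, there are finitely many smooth functions of $(x,y)$ with this property: the ring generated over $\zz$ by them and all their $y$-derivatives is stable under $\pl_x$ and contains the coefficients of $A$ and $A'$.
\end{enumerate}
This holds for the spin Dirac operator if $\Ric_g=cg$ near $M$. Indeed, let $e$ be the matrix of an $h_x$-orthonormal frame which is parallel along the normal geodesics, and let $W=\frac12h_x^{-1}\pl_xh_x$. The Gauss and Riccati equations give
\[
\pl_xe=-We,\qquad\pl_xW=h_x^{-1}\Ric_{h_x}-(\tr W)W-c\,\Id .
\]
In the associated spinor frame we may take as generators $i$, $\frac12$, $c$ and the entries of $e,e^{-1},W$.

We use (F) through the next lemma. Its proof is the standard argument behind the structure theorem for differential algebras, cf.\ \cite{Tr}.

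\begin{lemma}\label{primes}
Let $\cR$ be a ring of smooth complex functions on a non-empty open subset of $\rr^n$, generated over $\zz$ by finitely many functions and all their derivatives. Then only finitely many prime numbers are invertible in $\cR$.
\end{lemma}
\begin{proof}
We may replace $\cR$ by its image under Taylor expansion at a point. It is then a domain of characteristic zero, generated by elements $\pl^\alpha w_i$. Order these symbols lexicographically by $(|\alpha|,i,\alpha)$. This order is compatible with differentiation, and each symbol has finitely many predecessors.

Call a symbol $v$ dependent if its value is algebraic over the field generated by its predecessors. There is then a relation $\Phi=0$ over $\zz$ between $v$ and its predecessors, with $S_v=\pl\Phi/\pl v\neq0$. Differentiating it shows that, for $\beta\neq0$, the element $S_v\pl^\beta v$ is an integer polynomial in the predecessors of $\pl^\beta v$.

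By Dickson's lemma, all dependent symbols are derivatives of finitely many dependent symbols $v_1,\dots,v_k$. Put $S=\prod S_{v_i}$. Let $\cR_0$ be generated by $1/S$, the $v_i$ and their predecessors. By induction on the order, $\cR[1/S]$ is generated over $\cR_0$ by the remaining non-dependent symbols, which are algebraically independent over $\cR_0$. Sending them to zero gives a homomorphism $\cR\to\cR_0$. By the Nullstellensatz, the finitely generated domain $\cR_0$ maps to $\overline\qq$. Its image is integral over $\zz[1/b]$ for some integer $b\geq1$, and a prime invertible in $\cR$ must divide $b$.
\end{proof}

Now fix a small open set $U_0\subset M$ on which the principal curvatures have constant multiplicities, and a smooth orthonormal frame $(e_i)$ of principal directions. For $y\in U_0$, use as a chart centred at $y$ the Taylor polynomial of degree $3$ of $z\mapsto\exp_y(\sum z_ie_i(y))$. In this chart
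\begin{equation}\label{metric}
|\xi|^2_{h_x}=|\xi|^2+x\,\Theta(\xi)+R(z,\xi)+O(x^2+x|z|+|z|^3),\qquad\Theta(\xi)=\sum\kappa_i\xi_i^2 .
\end{equation}
The $\kappa_i$ are twice the principal curvatures. The curvature term $R$ is quadratic in $z$ and in $\xi$, and $R(\xi,\xi)=0$.

Let $\cR$ be the ring of functions of $y\in U_0$ generated by the following functions and their derivatives: the generators in (F) at $x=0$, the constants $i$ and $\frac12$, the coefficients of the charts, the inverse of their Jacobian determinant at $z=0$, the $\kappa_i$, and the inverses of the non-zero differences $\kappa_i-\kappa_j$. Lemma \ref{primes} applies to $\cR$. By (F) and the chain rule, $\cR$ contains all derivatives at $(x,z)=(0,0)$ of the coefficients of $A$ and $A'$ in these charts.

\subsection{The terms of highest degree}
Define $C_\pm(t)=\sum c_j^\pm t^j\in\zz[\frac12][[t]]$ by
\begin{equation}\label{airy}
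C_\pm^2\mp\tfrac12tC_\pm+\tfrac32t^2C_\pm'=1,\qquad C_\pm(0)=1.
\end{equation}
Dividing the equation for $C_+$ by $C_+^2$ shows that $C_-=1/C_+$. The series $\sqrt\zeta\,C_+(\zeta^{-3/2})$ solves $f^2-f'=\zeta$; it is the expansion of $-\mathrm{Ai}'/\mathrm{Ai}$. This quotient is familiar from the Neumann operator at grazing rays \cite{Ta}. Here the complex cone $\sum\xi_i^2=0$ plays the role of the grazing set.

\begin{lemma}\label{top}
At the centre of the chart and for $|\xi|=1$,
\[
\sigma_{1-j}(\Lambda')=c_j^+\,\Theta^j+f_j,\qquad\sigma_{-j}(\cC)=\tfrac12c_j^-\,a(\xi)\,\Theta^j+\tilde f_j,
\]
where $f_j,\tilde f_j$ are matrices over $\cR[\xi]$ with $\deg f_j<2j$ and $\deg\tilde f_j<2j+1$.
\end{lemma}
\begin{proof}
Expand each homogeneous symbol in the divided powers $x^kz^\beta/(k!\beta!)$, with coefficients which are matrices over $\cR[\xi,s,s^{-1}]$. Here $s$ is an indeterminate, to be set equal to $|\xi|$ at the end, and differentiation in $\xi_i$ acts as $\pl_{\xi_i}+\xi_is^{-1}\pl_s$. The operators $\pl_\xi^\alpha/\alpha!$ preserve this ring. Indeed they are the Taylor coefficients in $\eta$ of the substitution
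\[
(\xi,s)\mapsto\Big(\xi+\eta,\ s\sqrt{1+(2\xi\cdot\eta+|\eta|^2)/s^2}\Big),
\]
and $\sqrt{1+t}\in\zz[\frac12][[t]]$.

Give $\xi,s,z,x$ the weights $3,2,-1,-2$. Differentiation in $z$ raises the weight by $1$. Differentiation in $\xi_i$ lowers it by at least $1$, and its leading part is $\xi_is^{-1}\pl_s$. Write $s^2$ for the first term on the right of \eqref{metric}. Then $q$ has weight $\leq4$, with leading part $s^2+x\Theta+R$, and $\la_1^{\pm1}$ has weight $\leq\pm2$. Solving \eqref{riccati} requires division only by $2\la_1$. So every $\la_{1-j}$ has coefficients in our ring and weight $\leq2$.

Let $\hat\la$ be the part of $\la$ of weight $2$, evaluated at $z=t\xi$. Since $R(t\xi,\xi)=0$, the part of weight $4$ of \eqref{riccati} gives
\[
\sum_{k\geq0}\frac1{k!}(s^{-1}\pl_s)^k\hat\la\;(-i\pl_t)^k\hat\la-\pl_x\hat\la=s^2+x\Theta .
\]
By induction on the homogeneous components, $\hat\la$ is scalar and independent of $t$. Thus $\hat\la^2-\pl_x\hat\la=s^2+x\Theta$, and
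\[
\hat\la=\sum_jc_j^+\,\Theta^j(s^2+x\Theta)^{(1-3j)/2}.
\]
A monomial $\xi^\alpha s^l$ of degree $1-j$ has weight $|\alpha|+2-2j$. This proves the first formula.

The same argument applies to $\Lambda$. So $N+N_\perp=\Lambda+\Lambda'+V$ has weight $\leq2$, with leading part $2\hat\la$ on $z=t\xi$. The recursion for its inverse shows in the same way that the inverse has weight $\leq-2$, with leading part $(2\hat\la)^{-1}$ on $z=t\xi$. Finally $N$ has weight $\leq3$, with leading part $a(\xi)$. Hence $\cC=N(N+N_\perp)^{-1}$ has weight $\leq1$, with leading part $\frac12a(\xi)s^{-1}C_-(\Theta/s^3)$ at the centre. This is the second formula.
\end{proof}

\begin{lemma}\label{gaps}
Let $p>7$ be prime and fix a sign. Among any $p$ integers $j_0,j_0+2,\dots,j_0+2p-2$ with $j_0\geq2$, there is a $j$ with $c_j^\pm\not\equiv0\pmod p$.
\end{lemma}
\begin{proof}
The substitution $C_\pm=1\pm t/4+\frac32t^2F'/F$, with $F=\sum F_kt^k$ and $F_0=1$, turns \eqref{airy} into
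\[
(k+1)F_{k+1}=-\tfrac34\big(k\pm\tfrac16\big)\big(k+1\mp\tfrac16\big)F_k .
\]
As $p>7$, the factor $k\pm\frac16$ vanishes in $\FF_p$ for some $0\leq k\leq p-2$. So there is a polynomial solution $F=\prod(1-x_it)$ of degree $<p$, with $x_i\in\overline\FF_p^{\,\times}$. The solution of \eqref{airy} in $\FF_p[[t]]$ is unique, whence $c_j^\pm=-\frac32\sum x_i^{j-1}$ in $\FF_p$ for $j\geq2$.

If the assertion failed, Vandermonde's determinant would give $c_j^\pm\equiv0$ for all $j\geq2$ of the parity of $j_0$. But
\[
c_2^+=-\tfrac5{32},\qquad c_3^+=\tfrac{15}{64},\qquad c_2^-=\tfrac7{32},\qquad c_3^-=-\tfrac{21}{64}.\qedhere
\]
\end{proof}

\subsection{Denominators of spherical means}
Let $\eps\in\{1,2\}$ have the parity of $n$, and let $p>2n$ be prime. Put
\[
r=\frac{n-\eps}2,\qquad d_1=\frac{\eps p+2-n}2,\qquad d_2=\frac{\eps p^2+2-n}2,\qquad\delta=\Big(0,0,\frac{p-1}2,\dots,\frac{p-1}2\Big).
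\]
Then $d_2=pd_1+|\delta|$. Write $t_i=\xi_i^2$, and let $\mu$ be the linear form on polynomials in $t_1,\dots,t_n$ given by $\mu(t^\alpha)=\prod(2\alpha_i-1)!!$. Recall that
\begin{equation}\label{mean}
\langle t^\alpha\rangle=\frac{\mu(t^\alpha)}{n(n+2)\cdots(n+2|\alpha|-2)},
\end{equation}
and that all other monomials in $\xi$ have mean zero. We write $\zz_{(p)}$ for the ring of rational numbers with denominator prime to $p$.

\begin{lemma}\label{denominators}
The number $p^{r+1}\langle t^\alpha\rangle$ lies in $p\zz_{(p)}$ if $|\alpha|<d_2$, and in $\zz_{(p)}$ if $|\alpha|=d_2$. In the second case let $\ell(t^\alpha)\in\FF_p$ be its residue. There is $u\in\FF_p^\times$ such that
\[
\ell(t^{p\alpha+\delta})=u\,\mu(t^\alpha)\qquad\text{whenever }|\alpha|=d_1 .
\]
\end{lemma}
\begin{proof}
Let $b_i$ be the number of multiples of $p$ among $1,3,\dots,2\alpha_i-1$. Then $2\alpha_i+1\leq(2b_i+1)p$, so $n+2|\alpha|\leq(n+2|b|)p$. A factor $lp$ in the denominator of \eqref{mean} therefore has $l\in\{\eps,\eps+2,\dots,n+2|b|-2\}$. There are at most $|b|+r$ such factors, while $p^{|b|}$ divides the numerator. If $|\alpha|<d_2$, no factor of the denominator is divisible by $p^2$. If $|\alpha|=d_2$, only the last one, $\eps p^2$, is. This proves the first assertion.

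In degree $d_2$, the denominator has $p$-adic valuation exactly $d_1+r+1$. On the other hand, for $k\geq0$ and $0\leq k'\leq(p-1)/2$, Wilson's theorem gives
\[
(2(pk+k')-1)!!\in(-p)^k\,(2k-1)!!\,(2k'-1)!!\,(1+p\zz_{(p)}).
\]
So $p^{-d_1}\mu(t^{p\alpha+\delta})\equiv(-1)^{d_1}\mu(t^\delta)\mu(t^\alpha)$ when $|\alpha|=d_1$, and $\mu(t^\delta)$ is prime to $p$.
\end{proof}

Call an $n$-tuple \emph{exceptional} if its entries are all equal, or if they take exactly two values, each an odd number of times. The second case requires $n$ to be even.

\begin{lemma}\label{nonzero}
Let $\FF$ be a field of characteristic $p>2n$. Let $(\kappa_i)\in\FF^n$ be a non-exceptional tuple taking $m$ distinct values, and put $\Theta=\sum\kappa_it_i$ and $j_1=d_1-m+1$. Then $\mu(\Theta^{j_1}t^\beta)\neq0$ for some $\beta$ with $|\beta|=m-1$.
\end{lemma}
\begin{proof}
Renumber so that $\kappa_1,\dots,\kappa_m$ are the distinct values, with multiplicities $n_1,\dots,n_m$. For $|\alpha|=d_1-1$ we have $\mu(t^\alpha\sum t_i)=\eps p\,\mu(t^\alpha)=0$. We may therefore subtract $\kappa_m\sum t_i$ from $\Theta$ and assume $\kappa_m=0$. The multinomial formula gives
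\[
\mu(\Theta^{j_1}t^\beta)=2^{j_1}j_1!\,\mu(t^\beta)\;[T^{j_1}]\prod_{i=1}^n(1-\kappa_iT)^{-1/2-\beta_i},
\]
where $[T^j]$ extracts a coefficient. The factor in front is non-zero in $\FF$.

Suppose that all these numbers vanish, and put $Y=\prod_{i<m}(1-\kappa_iT)^{-n_i/2-1}$. Take $\beta_i\in\{0,1\}$ for $i<m$, and use $\beta_m$ to reach $|\beta|=m-1$. We find that $[T^{j_1}]\,Y\prod_{i\in I}(1-\kappa_iT)=0$ for every $I\subset\{1,\dots,m-1\}$. These products span the polynomials of degree $\leq m-1$. Hence $Y=Y_0+O(T^{j_1+1})$, where $Y_0$ is a polynomial of degree $\leq j_1-m$ and $Y_0(0)=1$.

Now $WY'=BY$, where $W=\prod_{i<m}(1-\kappa_iT)$ and $\deg B\leq m-2$. The polynomial $WY_0'-BY_0$ is $O(T^{j_1})$ and has degree $<j_1$, so it is zero. Let $o_i\geq0$ be the order of vanishing of $Y_0$ at $1/\kappa_i$. Comparing residues in $Y_0'/Y_0=B/W$ gives $2o_i+n_i+2=l_ip$ for integers $l_i\geq1$, and $l_i$ has the parity of $n_i$. Summing,
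\[
p\sum_{i<m}l_i\leq2(j_1-m)+n-n_m+2(m-1)=\eps p+2-2m-n_m<\eps p .
\]
Since $m\geq2$, this forces $\eps=2$, $m=2$ and $l_1=1$. Then $n_1$ and $n_2$ are odd, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}
We must show that the principal curvatures form an exceptional tuple at each point of $U$. This is a closed condition, and the multiplicities are locally constant on a dense open set. So suppose that it fails on a set $U_0\subset U$ as above. By Corollary \ref{criterion}, either $\Lambda'$ or $\cC$ is log-free over $U_0$. We use the sign $+$ in the first case and $-$ in the second.

Let $p$ be a large prime. By Lemma \ref{primes} it lies in a maximal ideal of $\cR$, with residue field $\FF$. Reduction extends to the ring of functions $\cR\otimes\zz_{(p)}$. Non-zero differences $\kappa_i-\kappa_j$ are units of $\cR$, so the $\kappa_i$ have the same multiplicities in $\FF$.

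Lemma \ref{nonzero} provides a multiple $f$ of $\Theta^{j_1}$ in $\FF[t]$, homogeneous of degree $d_1$, with $\mu(f)\neq0$. Extend $\ell$ linearly over $\FF$. By Lemma \ref{denominators} and the additivity of $p$-th powers,
\[
\ell(f^pt^\delta)=u\,\mu(f)^p\neq0 .
\]
By Lemma \ref{gaps} we can choose $j\equiv n+1\pmod2$ with $pj_1-2p\leq j<pj_1$ and $c_j^\pm\not\equiv0\pmod p$. Since $\Theta^j$ divides $f^p$, there is a monomial $t^\beta$ with
\begin{equation}\label{key}
|\beta|=d_2-j,\qquad c_j^\pm\,\ell(\Theta^jt^\beta)\neq0\quad\text{in }\FF .
\end{equation}
We have $1\leq|\beta|\leq2np$, whereas $j$ grows like $\eps p^2/2$. So $2|\beta|\leq j-n-1$ when $p$ is large.

If $\Lambda'$ is log-free, then \eqref{moments} gives $p^{r+1}\langle\xi^{2\beta}\sigma_{1-j}(\Lambda')\rangle=0$ for every $y\in U_0$. Insert Lemma \ref{top}. By Lemma \ref{denominators} we obtain an identity over $\cR\otimes\zz_{(p)}$, in which the contribution of $f_j$ is divisible by $p$, because $\deg(\xi^{2\beta}f_j)<2d_2$. Its reduction is $c_j^+\ell(\Theta^jt^\beta)\Id=0$, contradicting \eqref{key}.

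If $\cC$ is log-free, choose $i$ with $\beta_i\geq1$ and test $\sigma_{-j}(\cC)$ against $\xi^{2\beta}/\xi_i$. The same reduction gives $c_j^-\ell(\Theta^jt^\beta)\,a(e_i)=0$. As $a(e_i)^2=\Id$, this again contradicts \eqref{key}.\qed

\section{Surfaces and Euclidean domains}

\subsection{Surfaces}
\begin{prop}\label{surfaces}
For the Dirac operator of a spin surface with Gauss curvature $\mathsf K$, one has $L_P(y,y)=-\frac1{4\pi}\mathsf K(y)\,\Id$. The projector $P$ is log-free over $U$ if and only if $\mathsf K$ vanishes to infinite order along $U$.
\end{prop}
\begin{proof}
Write $g=dx^2+f^2dy^2$ with $f(0,y)=1$, and put $w=f_x/2f$. On half-spinors $A=\pm if^{-1}\pl_y+w$ and $A'=A-2w$. In terms of $N=\Lambda'+A'$, equation \eqref{riccati} reads $N^2=\pl_xN+AN+NA'$.

On the half-line where $a(\xi)<0$, the symbol of $N$ is therefore zero. On the other half-line write $N=2A'+B$, with $B$ of order $\leq0$. Since $2w_x+4w^2=-\mathsf K$, we get
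\[
(2A'-A)B+BA'+B^2-\pl_xB=\mathsf K .
\]
Thus $B$ has order $-1$. If $\mathsf K=O(x^k)$ over $U$, induction on $j\leq k$ gives
\[
\sigma_{-1-j}(B)=(2|\xi|)^{-1-j}\pl_x^j\mathsf K+O(x^{k-j+1}).
\]
Both assertions now follow from \eqref{logseries} and Corollary \ref{criterion}.
\end{proof}

\subsection{Proof of Theorem \ref{th3}}
In a constant frame, $D^2$ is the scalar Laplacian. So $\Lambda$ is the scalar Dirichlet-to-Neumann operator, and $\Lambda'$ is conjugate to it by a bundle map. The logarithmic coefficient of the scalar Poisson kernel is formally harmonic, with Cauchy data $0$ and $-L_\Lambda$. Hence (1) and (2) both say that $\Lambda$ is log-free over $U$.

The symbol of $\Lambda$ is local. By the Kelvin transform, a M\"obius map with conformal factor $e^\omega$ multiplies the singular part of the kernel of $\Lambda$, off the diagonal, by $e^{-(n+1)(\omega(y)+\omega(y'))/2}$. For a half-space the full symbol is $|\xi|$, so (3) implies (1). In even dimensions the converse is Theorem \ref{th2}.

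It remains to treat $n=2$. In a conformal coordinate $z$ on $M$, with metric $e^{2\omega}|dz|^2$, put $\kappa=e^{-\omega}\mathrm{II}(\pl_z,\pl_z)$, using the outer normal. The expression $\kappa\,dz^{3/2}d\bar z^{-1/2}$ is invariant under coordinate changes and M\"obius maps, and vanishes exactly at umbilics. The following is proved in Appendix \ref{appB}.

\begin{lemma}\label{three}
Formula \eqref{willmore} holds. If $\Lambda$ is log-free over $U$, then $U$ is a Willmore surface, and where $\kappa\neq0$,
\begin{equation}\label{second}
22\,\pl_z\pl_{\bar z}\log\kappa+30\,\pl_z\pl_{\bar z}\log\bar\kappa+10\,|\pl_z\log(\kappa\bar\kappa^3)|^2+37\,|\kappa|^2=0 .
\end{equation}
\end{lemma}

Suppose that $\kappa\neq0$ on a small disc in $U$. The imaginary part of \eqref{second} says that $\arg\kappa$ is harmonic. After a holomorphic change of coordinate we have $\kappa=e^\phi$ with $\phi$ real, and
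\begin{equation}\label{phi}
52\,\phi_{z\bar z}+160\,|\phi_z|^2+37\,e^{2\phi}=0 .
\end{equation}
In particular $\phi$ is not constant. By \cite{BPP}, the Gauss, Codazzi and Willmore equations together read
\[
\tfrac12c_{\bar z}=3\kappa\bar\kappa_z+\bar\kappa\kappa_z,\qquad\kappa_{\bar z\bar z}+\tfrac12\bar c\kappa=0,
\]
where $c$ is the Schwarzian of the surface. Eliminating $c$ gives $\pl_z(e^{2\phi}\phi_{z\bar z}+e^{4\phi})=0$. With \eqref{phi} we obtain, for some real constant $b$,
\[
\phi_{z\bar z}=G(\phi):=-e^{2\phi}+be^{-2\phi},\qquad|\phi_z|^2=F(\phi):=\tfrac3{32}e^{2\phi}-\tfrac{13}{40}be^{-2\phi}.
\]
Where $d\phi\neq0$, differentiating the second equation gives $\phi_{zz}=\phi_z^2(F'-G)/F$. Applying $\pl_{\bar z}$ then gives
\[
F(2G'-F'')-(2G-F')(F'-G)=0
\]
on an interval of values of $\phi$. The left side is a Laurent polynomial in $e^{2\phi}$ in which $e^{4\phi}$ has coefficient $2(1+\frac3{32})$. This contradiction shows that $U$ is totally umbilic.\qed

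\appendix
\section{Kernels of classical boundary operators}\label{appA}

Modulo smooth kernels, a classical singular Green operator of class zero has, in local coordinates, the kernel
\[
k=(2\pi)^{-n}\int e^{iz\cdot\xi}\sigma(y,x,x',\xi)\,d\xi,\qquad z=y-y'.
\]
Its symbol-kernel has an expansion $\sigma\sim\sum_{l\leq d}\sigma_l$, and we call $d$ its degree. For $\xi\neq0$ the terms are smooth, rapidly decreasing in $x,x'\geq0$, and satisfy $\sigma_l(y,x/t,x'/t,t\xi)=t^l\sigma_l(y,x,x',\xi)$; see \cite{Gr} or \cite[\S2]{En}. Potential, trace and pseudodifferential operators have the same description with $x'$, $x$ or both omitted. The next lemma is essentially contained in \cite{En}. We include a proof because we need formula \eqref{logseries}.

\begin{lemma}\label{kernel}
Let $d\geq0$ be an integer, $Z=(x,x',z)$ and $\rho=|Z|$. For $Z\neq0$ we have $k=\rho^{-n-d}F+L\log\rho$, where $F$ is smooth in $(y,\rho,Z/\rho)$ and $L$ is smooth in $(y,Z)$. At $x=x'=0$, the Taylor series of $L$ is
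\begin{equation}\label{logseries}
-(2\pi)^{-n}\sum_{j\geq0}\frac1{j!}\int_{S^{n-1}}(iz\cdot\xi)^j\,\sigma_{-n-j}(y,0,0,\xi)\,d\xi .
\end{equation}
\end{lemma}
\begin{proof}
Let $\chi(\xi)$ be a radial cutoff, equal to $0$ near the origin and to $1$ near infinity. Let $k_l$ be the kernel of $\chi\sigma_l$, which is smooth for $Z\neq0$, and put $j=-n-l$. Homogeneity and integration by parts give
\[
(Z\cdot\pl_Z-j)k_l=f_l:=-(2\pi)^{-n}\int e^{iz\cdot\xi}\,\sigma_l\;\xi\cdot\pl_\xi\chi\,d\xi,
\]
and $f_l$ is smooth. Let $p_l$ be its Taylor component of degree $j$ in $Z$, with $p_l=0$ if $j<0$.

The equation $(Z\cdot\pl_Z-j)v=f_l-p_l$ has a smooth solution. Indeed it is solved termwise for the Taylor components of degree $<j$, and by $\int_0^1t^{-j-1}f(tZ)\,dt$ for the remainder $f$. Also $(Z\cdot\pl_Z-j)(p_l\log\rho)=p_l$. So $k_l-v-p_l\log\rho$ is homogeneous of degree $j$.

For each $J$, the kernel $k-\sum_{l\geq-n-J}k_l$ is of class $C^J$. Taking for $L$ a Borel sum of the $p_l$ gives the stated form. Polar coordinates in $f_l$ give \eqref{logseries}.
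\end{proof}

\section{The computation in dimension three}\label{appB}

We prove Lemma \ref{three}.

\subsection{Expansion for a graph}
Write the domain locally as $\{y_3<\eta(z)\}$, where $z=y_1+iy_2$ and $\eta(0)=d\eta(0)=0$. Put $\eta_{kl}=\pl_z^k\pl_{\bar z}^l\eta(0)$. A M\"obius map allows us to assume $\eta_{11}=0$. The operator $G=(1+|\nabla\eta|^2)^{1/2}\Lambda$ has a symmetric kernel with respect to $dy_1dy_2$. Write the Taylor series of its logarithmic coefficient as
\[
\frac2\pi\sum_{i,j\geq1}E_{ij}(z)\frac{(z-z')^{i-1}(\bar z-\bar z')^{j-1}}{(i-1)!\,(j-1)!}.
\]
By \eqref{riccati}, the $E_{ij}$ and their derivatives at $0$ are universal polynomials in the $\eta_{kl}$. Give $\eta_{kl}$ the bidegree $(k-\frac12,l-\frac12)$. Dilations and rotations show that $E_{ij}(0)$ has bidegree $(i+\frac12,j+\frac12)$.

The terms of degree $j$ in $\eta$ are given by the expansion $G=\sum G_j$ of Craig and Sulem \cite{CS}. If $S$ has symbol $|\xi|$, then $G_0=S$ and
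\[
\sum_{l\leq j}G_l\frac{\eta^{j-l}}{(j-l)!}S^{j-l}=-\frac1{j!}\operatorname{div}\eta^j\nabla S^{j-1}\qquad(j\geq1).
\]
The $G_j$ with $j$ even contribute nothing to \eqref{logseries}, by parity in $\xi$. Modulo differential operators, $G_1=-S\eta S$ and
\begin{equation}\label{G3}
G_3=S\big(\tfrac12\eta^2S^2\eta-\tfrac16\eta^3S^2\big)S+\tfrac12S^2\eta^2S\eta S+\tfrac12S\eta S\eta^2S^2-S\eta S\eta S\eta S .
\end{equation}
Let $u,v$ be the symbols of $\pl_z,\pl_{\bar z}$, so that $|\xi|^2=-4uv$. The symbols of the odd $G_j$ are Laurent series in $u,v$. By \eqref{logseries}, $E_{ij}$ is the coefficient of $u^{-i}v^{-j}$.

To compute it, replace the factors $\eta$, from right to left, by $e^{a_iz+b_i\bar z}$. A monomial $\prod a_i^{k_i}b_i^{l_i}$ then stands for $\prod\eta_{k_il_i}$. Put $u_i=u+a_1+\dots+a_i$ and $v_i=v+b_1+\dots+b_i$. Square roots are expanded at infinity, and $\Res$ denotes the coefficient of $u^{-1}$ or of $v^{-1}$.

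The symbol of $-S\eta S$ is $4\sqrt{u_0u_1}\sqrt{v_0v_1}$, and $\Res\sqrt{u_0u_1}=-a_1^2/8$. Every nonlinear monomial of bidegree $(\frac32,\frac32)$ contains $\eta_{11}$. Thus $E_{11}(0)=\eta_{22}/16$, and for the same reason $\Delta_MH+2H(H^2-\mathsf K)=-8\eta_{22}$ at $0$. Both sides of \eqref{willmore} are multiplied by $e^{-3\omega}$ under a M\"obius map, so \eqref{willmore} follows.

\subsection{The next coefficient}
Assume from now on that the surface is Willmore. The logarithmic coefficient is symmetric and vanishes on the diagonal, so $E_{11}=E_{21}=E_{12}=0$ identically. It follows that $E_{31}$ transforms under M\"obius maps like $\kappa^3\bar\kappa^2$, and that
\[
E_{31}=E_{31}+\pl_zE_{21}+\tfrac3{16}\pl_z^2E_{11}.
\]
The right side is computed by applying $\Res$ in $v$, and in $u$ the functional
\[
\mathcal Lf=\Res\big((w^2-a^2/16)f\big),\qquad a=\textstyle\sum a_i,\quad w=u+a/2 .
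\]
Since $(w^2-a^2/16)\sqrt{w^2-a^2/4}=w^3-\frac3{16}a^2w+O(w^{-3})$, this functional kills $G_1$ and the first term of \eqref{G3}. Put $a'=a_2+a_3$ and
\[
\Phi=a_1^3-15a_1^2a_3+15a_1a_3^2-a_3^3-6a_1^2a_2+6a_2a_3^2 .
\]
The binomial series gives
\begin{align*}
256\,\mathcal L(u_3\sqrt{u_0u_1})&=-a_1^2a'^2(6a'-a_1),&
16\Res(v_3\sqrt{v_0v_1})&=-b_1^2(b_1+2b_2+2b_3),\\
256\,\mathcal L\sqrt{u_0u_1u_2u_3}&=a_2^2\Phi,&
16\Res\sqrt{v_0v_1v_2v_3}&=-(b_1^2-b_3^2)(b_1+2b_2+b_3).
\end{align*}
The second and third terms of \eqref{G3} contribute equally, as one sees by reversing the order of the factors. By the first line, each of their monomials contains one of $\eta_{00},\eta_{10},\eta_{01},\eta_{11}$, and so vanishes. By the second line and the symmetry $1\leftrightarrow3$, the last term contributes $2a_2^2\Phi\,b_1^2(b_1+2b_2+b_3)$ to $256E_{31}(0)$. This stands for
\begin{equation}\label{cubic}
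22\,\eta_{20}\eta_{02}\eta_{31}+30\,\eta_{20}^2\eta_{13}+8\,\eta_{02}\eta_{30}\eta_{21}+10\,\eta_{20}\eta_{30}\eta_{03}+90\,\eta_{20}\eta_{21}\eta_{12}.
\end{equation}
The only monomial of higher degree and of bidegree $(\frac72,\frac32)$ without $\eta_{11}$ is $\eta_{20}^3\eta_{02}^2$.

Now consider
\[
J=\kappa^2\bar\kappa\big(22\,\pl_z\pl_{\bar z}\log\kappa+30\,\pl_z\pl_{\bar z}\log\bar\kappa+10\,|\pl_z\log(\kappa\bar\kappa^3)|^2\big).
\]
It is a polynomial in the derivatives of $\kappa$ and $\bar\kappa$. It transforms like $\kappa^3\bar\kappa^2$, because $\kappa\bar\kappa^3d\bar z^4$ is invariant. On the graph, take a conformal coordinate whose Taylor polynomial of high order is $z$ plus a multiple of $\bar z$. Its coefficients are universal polynomials in the $\eta_{kl}$, and $\kappa=\eta_{zz}$ modulo terms at least cubic in $\eta$. Expanding $J$ shows that the cubic part of $J(0)$ is exactly \eqref{cubic}. So there is a universal constant $C$ such that, on every Willmore surface,
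\begin{equation}\label{E31}
256\,E_{31}=J+C\kappa^3\bar\kappa^2 .
\end{equation}

\subsection{The constant}
We evaluate \eqref{E31} on the Clifford torus $\{\theta=\pi/4\}$ in the sphere with metric $d\theta^2+\cos^2\theta\,d\varphi_1^2+\sin^2\theta\,d\varphi_2^2$, using the conformal Laplacian. In a suitable isometric coordinate $\kappa=\frac12$, so $J=0$. Let $\vartheta$ be the polar angle of $\xi$, and put $s=|\xi|/2$, $c=-\cos2\vartheta$ and $t=\log\tan\theta$. Separation of variables gives
\[
\psi''=Q\psi,\qquad Q=s^2f+\tfrac3{16}\cosh^{-2}t,\qquad f=1+c\tanh t .
\]
The Dirichlet-to-Neumann symbol is $2\la|_{t=0}$, where $\la^2-\la'=Q$.

Let $e=e_0+s^{-2}e_1+s^{-4}e_2+\cdots$ be the part of $\la$ which is even in $s$. Separating the even and odd parts of the equation gives $4e=(\log(Q+e'-e^2))'$. Hence, with $Z=(\frac3{16}\cosh^{-2}t+e_0'-e_0^2)/f$,
\[
e_0=\frac{f'}{4f},\qquad e_1=\frac{Z'}4,\qquad e_2=\frac14\Big(\frac{e_1'-2e_0e_1}f-\frac{Z^2}2\Big)'.
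\]
One has
\[
16Z=3-5c^2+(15c^3-11c)t-(30c^4-29c^2+3)t^2+\big(50c^5-62c^3+\tfrac{44}3c\big)t^3+O(t^4).
\]
At $t=0$ we have $4e_2=\frac14Z'''-\frac38cZ''+\frac14c^2Z'-ZZ'$, and so
\[
1024\,e_2=1695c^5-1980c^3+421c .
\]
The coefficient of $e^{2i\vartheta}$ on the right is $-(1695\cdot5-1980\cdot6+421\cdot8)/16=37/16$. Since $u^{-3}v^{-1}=s^{-4}e^{2i\vartheta}$, we get $256E_{31}=37/32$. Thus $C=37$, and \eqref{second} follows from \eqref{E31}.\qed

\end{document}
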